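\documentclass[a4paper]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\providecommand{\keywords}[1]{\smallskip\noindent\textbf{\emph{Keywords:}} #1}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\infw}[1]{\mathbf{#1}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\rep}{rep}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newenvironment{claimproof}{\begin{proof}[Proof of claim]\renewcommand{\qedsymbol}{$\blacksquare$}}{\end{proof}}

\title{On boundary sequences of morphic words and addable numeration systems}
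\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $\ell$-boundary sequence of an infinite word lists, for each $n$, the pairs of length-$\ell$ factors that occur $n$ positions apart. Rigo, Stipulanti and Whiteland proved that, for an addable abstract numeration system $S$, the boundary sequences of an $S$-automatic word are $S$-automatic. They asked whether the boundary sequences of a morphic word are always morphic.

We answer this question in the negative and determine exactly the systems for which their theorem holds. These are the addable systems and the slender ones, the latter producing only eventually periodic words. Every other system $S$ admits a binary $S$-automatic word none of whose $\ell$-boundary sequences is morphic. We also characterize addability: a system is addable if and only if appending a fixed number of zeros multiplies values by a Pisot number, up to a bounded error. It follows that addability is decidable, and that every addable system has the same automatic words as a Pisot numeration system.
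\end{abstract}

\keywords{Boundary sequences, Morphic words, Abstract numeration systems, Graph of addition, Pisot numbers}

\section{Introduction}

Lay an infinite word over a copy of itself shifted by $n$ positions, and note which pairs of letters face each other. As $n$ varies, these sets of pairs form a new word over a finite alphabet. The same can be done with factors of a fixed length in place of letters.

\begin{definition}[\cite{ChenWen,RSW}]
Let $\infw{x}$ be an infinite word and $\ell\ge1$. Its \emph{$\ell$-boundary sequence} $\partial_{\infw{x},\ell}$ is given by
\[
\partial_{\infw{x},\ell}[n]=\bigl\{(\infw{x}[i,i+\ell-1],\ \infw{x}[i+n,i+n+\ell-1]) \mid i\ge0\bigr\},\qquad n\ge\ell .
\]
\end{definition}

To view it as a word indexed by $\N$, we fill the first $\ell$ positions arbitrarily. For $X,Y\subseteq\N$, we write $Y-X$ for the set of \emph{non-negative} differences $y-x$. If $\infw{x}$ is the characteristic word of $Z$, then an integer $n\ge\ell$ lies in $Z-Z$ exactly when $\partial_{\infw{x},\ell}[n]$ contains a pair of words that both begin with $1$. Boundary sequences thus carry additive information, which a morphism may be unable to generate.

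\begin{example}\label{exa:intro}
Iterate, from the letter $a$, the morphism
\[
a\mapsto abed,\quad b\mapsto bc,\quad c\mapsto cc,\quad d\mapsto d^4,\quad e\mapsto efd^4,\quad f\mapsto ffd^4,
\]
and code $b,e$ by $1$ and the other letters by $0$. The $m$th images of $b$, $e$, $d$ have lengths $2^m$, $2\cdot4^m-2^m$, $4^m$. We therefore obtain the characteristic word
\[
\infw{z}=0\,1\,1\,0\,1\,0\,1\,0^9\,1\,0^3\,1\,0^{43}\,1\cdots
\]
of the set $Z=\{4^m,\ 4^m+2^m\mid m\ge0\}$. Proposition~\ref{prop:example} shows that no $\partial_{\infw{z},\ell}$ is morphic.
\end{example}

\subsection{Motivation and related work}

Boundary sequences go back to Chen and Wen \cite{ChenWen}. Guo, L\"u and Wen \cite{Guo} showed that the $1$-boundary sequence of a $k$-automatic word is $k$-automatic. Rigo, Stipulanti and Whiteland \cite[Thm.~3.1 and Sec.~2.3]{RSW} extended this to all $\ell$ and to all \emph{addable} abstract numeration systems (ANS), that is, those whose graph of addition is regular. The question behind their paper is whether boundary sequences of morphic words are morphic. They give two systems $S$ with an $S$-automatic word whose boundary sequence is not $S$-automatic. This leaves the question open, since another system might generate that sequence; for their first example, base $2$ does.

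Which systems are addable is a question in its own right. Pisot numeration systems are addable \cite{FS,BH}. Carton, Couvreur, Delacourt and Ollinger \cite{CCDO} proved the same for the systems attached to Pisot substitutions, and more generally when the counting sequences satisfy a Pisot recurrence up to a shift. In the other direction, systems of polynomial growth are not addable \cite{Rigo2001}. For real bases, Berend and Frougny \cite{BF} proved that normalization is computable by a finite automaton on every alphabet only if the base is a Pisot number. We know of no converse covering all ANS. Peltom\"aki and Salo \cite[Sec.~3.1]{PS} remark that they are not aware of any addable system in radix order that is not Pisot.

\subsection{Our contributions}

Let $S=(L,A,<)$ be an ANS. Add a padding symbol $\#$, smaller than every letter, and put $A_\#=A\cup\{\#\}$. For $w\in A_\#^*$, let $\nu(w)$ be the number of words of $\#^*L$ that have length $|w|$ and are lexicographically smaller than $w$. On $\#^*L$ this is the usual value $\val_S$. The system is \emph{slender} if $L$ has a bounded number of words of each length. Integers larger than $1$ count as Pisot numbers.

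\begin{theorem}\label{thm:main}
For an ANS $S$ that is not slender, the following are equivalent.
\begin{enumerate}[label=(\alph*)]
\item $S$ is addable.
\item For every $S$-automatic word $\infw{x}$ and every $\ell$, the sequence $\partial_{\infw{x},\ell}$ is $S$-automatic.
\item For every binary $S$-automatic word $\infw{x}$, there is an $\ell$ such that $\partial_{\infw{x},\ell}$ is morphic.
\item There are an integer $p\ge1$ and a Pisot number $\theta$ such that $\nu(w\#^p)-\theta\,\nu(w)$ is bounded on $A_\#^*$.
\end{enumerate}
A slender ANS satisfies (b) and (c), but neither (a) nor (d).
\end{theorem}

\begin{corollary}\label{cor:main}
It is decidable whether a given ANS is addable. If $S$ is addable and $\theta$ is as in (d), then $S$ has the same automatic words as any Pisot numeration system with dominant root $\theta$.
\end{corollary}

The implication (a)$\Rightarrow$(b) is the theorem of \cite{RSW}. The implication (d)$\Rightarrow$(a), proved in Section~\ref{sec:criterion}, adapts the carry argument of \cite{FS,BH,CCDO}. The main work is (c)$\Rightarrow$(d). We exclude polynomial growth in Section~\ref{sec:poly} by congruence arguments. In Section~\ref{sec:exp}, which treats exponential growth, we use a boundary sequence to superimpose a word on its own translates. If the result is morphic, then only finitely many carries occur, and this forces the Pisot property.

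Several ideas in Section~\ref{sec:exp} are borrowed. The carries are a version of Solomyak's overlaps \cite{Solomyak}, and Lemma~\ref{lem:marker} is a recognizability statement in the spirit of Moss\'e \cite{Mosse}. Conjugates outside the unit circle are handled much as by Schmidt \cite{Schmidt}. For conjugates on the unit circle, we combine a standard martingale decomposition with Pisot's theorem, used as Salem \cite{Salem} used it for Bernoulli convolutions.

\section{Preliminaries}

We refer to \cite{AS,RSW} for background. We write $f\asymp g$ if $f=O(g)$ and $g=O(f)$.

\subsection{Numeration systems and recognizable sets}

An ANS $S=(L,A,<)$ consists of an infinite regular language $L$ over an ordered alphabet. The integer $n$ is represented by the $(n+1)$st word $\rep_S(n)$ of $L$ in radix order, and the words of $\#^*\rep_S(n)$ are its \emph{padded representations}. A set $X\subseteq\N$ is \emph{$S$-recognizable} if $\rep_S(X)$ is regular. A word is \emph{$S$-automatic} if the set of positions of each letter is $S$-recognizable. The system is \emph{addable} if the triples of padded representations of $m$, $n$, $m+n$ of a common length form a regular language. We use the following facts freely.
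\begin{itemize}
\item A word is morphic if and only if it is $T$-automatic for some ANS $T$ \cite{RM}.
\item The $S$-recognizable sets form a Boolean algebra that contains the arithmetic progressions and is closed under translations \cite{LR}.
\item The least words of each length in a regular language form a regular language, and so do the greatest ones \cite{Shallit}.
\item In an infinite regular language, the number of words of length at most $n$ either grows exponentially or is $\asymp n^e$ for an integer $e\ge1$. In the second case, $e$ is the largest number of cycles met by a path in a trim deterministic automaton, and the language is a finite union of sets $v_0y_1^*v_1\cdots y_e^*v_e$, where each $y_i$ is empty or labels a cycle \cite{SYZS}.
\end{itemize}

A \emph{ray} is a sequence $(\nu(w_n))_{n\ge n_0}$, where the $w_n$ form a regular subset of $\#^*L$ and $|w_n|$ is an increasing affine function of $n$. The terms of a ray form an $S$-recognizable set. A ray is eventually periodic modulo every integer, and its restriction to an arithmetic progression of indices is again a ray.

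\subsection{Counting sequences}

Fix a complete deterministic automaton for $\#^*L$ whose states $q\in Q$ are all accessible and whose initial state satisfies $q_0\cdot\#=q_0$. Only the words of $\#^*$ lead to $q_0$. Let $u_q(k)$ be the number of words of length $k$ accepted from $q$. Put $u_w=u_{q_0\cdot w}$ and $U=u_{q_0}$, so that $U(k)$ counts the words of $L$ of length at most $k$. For another system $T$, we write $U_T$.

For $w\in A_\#^*$, let $V_w(k)=\nu(w\#^k)$; note that $V_{\#w}=V_w$. The integers with a padded representation in $wA_\#^k$ form the interval
\[
I_w(k)=[V_w(k),\,V_w(k)+u_w(k)).
\]
Let $\E$ be the shift on sequences, $(\E f)(k)=f(k+1)$. If $q=q_0\cdot w$, then
\begin{equation}\label{eq:rec}
V_{wa}=\E V_w+d_{q,a},\qquad\text{where } d_{q,a}=\sum_{b<a}u_{q\cdot b}.
\end{equation}

\emph{Grouping} by $p$ means reading padded representations in blocks of $p$ letters, with $\#^p$ as the new padding symbol. This gives an ANS with the same recognizable sets and the same values $\nu$, and it does not affect addability. After grouping, we may assume that $S$ is \emph{normalized} in the following sense.
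\begin{enumerate}[label=(N\arabic*)]
\item On $k\ge1$, each $u_q$ is an exponential polynomial $\sum_\gamma P_\gamma(k)\gamma^k$, where $\gamma$ runs over $1$ and the non-zero eigenvalues of the transition matrix. No quotient of two distinct such $\gamma$ is a root of unity.
\item On $k\ge1$, each $u_q$ is either zero or positive. In the second case it has a single root $\rho\ge1$ of maximal modulus, and $u_q(k)\sim ck^e\rho^k$ with $c>0$.
\item Each state with $\rho>1$ has at least two transitions to states with $\rho>1$.
\end{enumerate}
It suffices to take $p=2p'$, where $p'\ge|Q|$ is a multiple of the orders of the roots of unity among these quotients, and the $p'$th Boolean power of the transition matrix is idempotent. The dominant root in (N2) comes from the fact that the roots of maximal modulus of an $\N$-rational sequence are a positive root times roots of unity \cite[Chap.~8]{BR}. Normalization is thus effective.

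In a normalized system, $\beta$ denotes the dominant root of $U$. If $\beta=1$, then every $u_q$ is a polynomial on $k\ge1$, because a non-zero algebraic integer has a conjugate of modulus at least $1$. If $u_w$ is positive, then $V_w$ and $V_w+u_w-1$ are rays. In particular, $U$ is a ray: it equals $V_a$ for the least $a\in A$ with $u_a$ positive.

\subsection{Two constraints on morphic words}

The \emph{gaps} of a set of integers are the differences between its consecutive elements. The first lemma is close to the analysis of maximal blocks in \cite{BKS}.

\begin{lemma}\label{lem:gaps}
Let $T$ be an ANS and $D$ an infinite $T$-recognizable set.
\begin{enumerate}[label=(\roman*)]
\item If $|D\cap[0,N)|=O(\log^2N)$, then the gaps of $D\cap[0,N)$ take $O(\log N)$ distinct values.
\item If the gaps of $D$ tend to infinity, then $|D\cap[0,U_T(n))|\asymp n$.
\end{enumerate}
\end{lemma}

\begin{proof}
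Take one automaton that recognizes the padded representations of $\N$ and, with other final states, those of $D$. Two consecutive elements of $D$ below $U_T(n)$ have padded representations $waz$ and $wbz'$ of length $n$, with $a<b$. Here $z$ is the greatest possible continuation and $z'$ is the least. So the gap depends only on $a$, $b$, $|z|$ and the state reached by $w$, and there are $O(n)$ possible gaps. Moreover, $\rep_T(D)$ is an infinite regular language, so $D$ has at least $cn$ elements below $U_T(n)$ for some $c>0$ and all large $n$.

In case (i), this lower bound shows that $U_T$ is not polynomially bounded. Hence it grows exponentially, and we may take $n=O(\log N)$.

In case (ii), the word $w$ without its padding has bounded length, since otherwise pumping would produce the same gap infinitely often. Two words of $\rep_T(D)$ of equal length therefore differ within a bounded prefix. Thus $\rep_T(D)$ has boundedly many words of each length.
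\end{proof}

This already settles the question of \cite{RSW}.

\begin{proposition}\label{prop:example}
For the morphic word $\infw{z}$ of Example~\ref{exa:intro}, no $\partial_{\infw{z},\ell}$ is morphic.
\end{proposition}

\begin{proof}
Otherwise $D=Z-Z$ is recognizable in some ANS. It has $O(\log^2N)$ elements below $N$. Its elements in $(4^m/2,4^m)$ have the form $4^m-z$ or $4^m+2^m-z$ with $z\in Z$. If $m/2<n<m$, then $Z$ meets neither $(4^n+2^n-2^m,4^n)$ nor $(4^n+2^n,4^n+2^m)$. So $4^m-4^n$ and $4^m+2^m-4^n-2^n$ are consecutive in $D$. Their gap $2^m-2^n$ determines $(m,n)$. This gives $\asymp M^2$ distinct gaps below $4^M$, contrary to Lemma~\ref{lem:gaps}(i).
\end{proof}

Call an infinite word \emph{tame} if no non-empty word has all its powers among its factors. A tame morphic word can be written $\psi(\varphi^\omega(a))$, where $\psi$ is non-erasing and $|\varphi^n(b)|\to\infty$ for every letter $b$. Indeed, it is a coding of a fixed point of a non-erasing morphism \cite[Chap.~7]{AS}. If that fixed point had arbitrarily long factors made of non-growing letters, it would not be tame \cite{ER}. As it has none, it has the stated form by a theorem of Pansiot \cite[Thm.~4.1]{Pansiot}.

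\begin{lemma}\label{lem:windows}
Let $\infw{y}$ be a tame morphic word. There is a constant $C$ with the following property. For every $R\ge1$, there is a set of at most $C$ words, each of length at least $R$, such that every factor of $\infw{y}$ of length at least $CR$ contains one of them.
\end{lemma}

\begin{proof}
Write $\infw{y}=\psi(\varphi^\omega(a))$ as above, with $\varphi$ defined on $B$. Replacing $\varphi$ by a power, assume that $|\psi\varphi(b)|\ge2|\psi(b)|$ for all $b\in B$. Let $M$ exceed all $|\varphi(b)|$ and $|\psi(b)|$, and call $\psi\varphi^i(b)$ a \emph{block of level $i$}. For fixed $b$, the length at least doubles from one level to the next. So the blocks shorter than $R$ have total length at most $2R|B|$, and at most $|B|(1+\log_2M)$ blocks have length in $[R,MR)$. We take the latter as our set.

A factor of $\infw{y}$ is a concatenation of two words shorter than $M$ and of blocks, at most $2M$ of each level. If its length exceeds $2M+4MR|B|$, one of these blocks has length at least $R$. A block of length at least $MR$ contains a block of the previous level of length at least $R$. Descending in this way, we reach a block with length in $[R,MR)$.
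\end{proof}

\subsection{From boundary sequences to difference sets}

Condition (c) will be used only through the next lemma.

\begin{lemma}\label{lem:sidon}
Assume that $S$ satisfies (c). Let $X_1,X_2,X_3$ be $S$-recognizable sets, each contained in a single residue class modulo $13$. Then there is one ANS $T$ in which all the sets $X_i$ and $X_i-X_j$, $i\ne j$, are recognizable.
\end{lemma}

\begin{proof}
Put $X_0=\{0\}$ and $(s_0,s_1,s_2,s_3)=(0,1,3,9)$. The twelve differences $s_i-s_j$ with $i\neq j$ are distinct and non-zero modulo $13$. Choose $r_i\ge0$ with $X_i+r_i\subseteq s_i+13\Z$, and let $Z=\bigcup_i(X_i+r_i)$. Applying (c) to the characteristic word of $Z$, we find an ANS $T$ that recognizes $Z-Z$. Up to a finite set, the part of $Z-Z$ congruent to $s_i-s_j$ is a translate of $X_i-X_j$. Finally, $X_i=X_i-X_0$.
\end{proof}

\section{A criterion for addability}\label{sec:criterion}

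\begin{definition}
A normalized system has \emph{property (P)} if $\beta$ is a Pisot number and, with $\Pi$ its minimal polynomial, each sequence $\Pi(\E)V_w$ is constant on $k\ge1$, the constants being bounded over $w\in A_\#^*$.
\end{definition}

\begin{proposition}\label{prop:P}
Property (P) is decidable, and it implies that $\nu(w\#)-\beta\nu(w)$ is bounded.
\end{proposition}

\begin{proof}
Each $u_q$ equals $V_{w'}-V_w$ for two lexicographically consecutive words $w,w'$ of the same length. By \eqref{eq:rec}, property (P) therefore amounts to three conditions: $\beta$ is a Pisot number, each $\Pi(\E)u_q$ is constant, and the constants $\Pi(\E)d_{q,a}$ add up to zero along every simple cycle of the automaton. All three can be tested.

The rational sequences annihilated by $\Pi(\E)$ are the sequences $\Tr(\alpha\beta^k)$ with $\alpha\in\Q(\beta)$, and $\Pi(1)\ne0$. So (P) and \eqref{eq:rec} give $V_w(k)=\Tr(\alpha_w\beta^k)+c_w$ for $k\ge1$. Here $c_w$ is bounded, and $\alpha_w=\sum_{i<|w|}\delta_i\beta^i$ with the $\delta_i$ in a fixed finite set. The other conjugates of $\alpha_w$ are bounded since $\beta$ is a Pisot number. Hence $V_w(2)-\beta V_w(1)$ is bounded. It remains to note that $\nu(wa)=V_w(1)+O(1)$ and $\nu(wa\#)=V_w(2)+O(1)$ for every letter $a$.
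\end{proof}

\begin{proposition}\label{prop:carry}
Let $\theta>1$, and let $S_1,\dots,S_r$ be systems with $\nu_i(w\#)=\theta\nu_i(w)+O(1)$. For any integers $e_i$, the tuples of padded representations of a common length that satisfy $\sum_ie_i\nu_i(w_i)=0$ form a regular language.
\end{proposition}

\begin{proof}
To a tuple of prefixes $(v_i)$ attach the integer sequence $c=\sum_ie_iV^{(i)}_{v_i}$. The residual language of the tuple is determined by $c$ and by the states that the $v_i$ reach. By hypothesis, $c(k+1)=\theta c(k)+O(1)$ uniformly, and all counting sequences are $O(\theta^k)$.

If the residual contains a tuple of length $m$, then $c(m)=O(\theta^m)$. Hence $c(0)=\theta^{-m}c(m)+O(1)$ is bounded, and $c(k)=O(\theta^k)$ uniformly. All the sequences $c$ satisfy one linear recurrence, given by the characteristic polynomials of the automata. They are thus determined by a fixed number of bounded integers, and there are finitely many residuals.
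\end{proof}

\begin{example}
For $L=\{1,2\}^*$, we have $\nu(w\#)=2\nu(w)+1$ unless $w\in\#^*$, so this system is addable. In the positional system based on $(2^{n+1}-1)_{n\ge0}$, the error $\nu(1^n\#^p)-2^p\nu(1^n)$ equals $(2^p-1)n$. This system fails (d) although it grows like $2^n$. Both examples come from \cite{RSW}.
\end{example}

\section{Systems of polynomial growth}\label{sec:poly}

We first record the shape of values. Let $T$ be normalized with $U_T$ polynomial. Consider an infinite family $v_0y_1^*v_1y_2^*v_2$ of representations, where the $y_i$ are empty or label cycles. We may assume that $y_1$ and $v_2$ are non-empty. By \eqref{eq:rec}, a letter followed by $i$ other letters contributes $d_{q,a}(i)$ to the value, and this is a polynomial in $i\ge1$. Summing, we obtain polynomials $f,g\in\Q[X]$ such that
\begin{equation}\label{eq:fg}
\val_T(v_0y_1^{i}v_1y_2^{j}v_2)=f(n)+g(k),
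\end{equation}
where $n$ is the length of the word and $k=|y_2^jv_2|\le n$. Letting $i$ grow with $j$ fixed shows that $\deg f=\deg U_T$.

\begin{proposition}\label{prop:poly}
A normalized system for which $U$ is a polynomial of degree $d\ge2$ does not satisfy (c).
\end{proposition}

\begin{proof}
Assume (c). Restricting the ray $U$ to an arithmetic progression, we get a ray $(P(n))_{n\ge0}$ that is constant modulo $13$, where $P$ has degree $d$ and positive integer coefficients. If an ANS $T$ recognizes the values of $P$ along some arithmetic progression, then Lemma~\ref{lem:gaps}(ii) gives $U_T(n)\asymp n^d$.

\medskip\noindent\textbf{The case $d=2$.}
Write $P(n)=a_2n^2+a_1n+a_0$ and replace $n$ by $6a_1n$. Then $P(n)=b(an^2+n)+a_0$ with $b\ge1$ and $6\mid a$. Let $X=\{P(k)\mid k\equiv0 \bmod 3\}$ and $Y=\{P(m)\mid m\equiv2\bmod 3\}$, and take $T$ from Lemma~\ref{lem:sidon}. Setting $j=m-k$ and $k=3i$, we find
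\[
Y-X=\{\,b\,j\,(aj+1+6ai)\mid i\ge0,\ j\ge2,\ j\equiv2\bmod3\,\}.
\]
Let $Z$ be the set of positive $N\equiv a-1\pmod{6a}$ with $bN\notin Y-X$. The set $bZ$ is $T$-recognizable and $U_T(n)\asymp n^2$. So $Z$ either has $O(\sqrt N)$ elements below $N$ or has positive lower density.

Every prime congruent to $a-1$ modulo $6a$ lies in $Z$, and $\gcd(a-1,6a)=1$. By Dirichlet's theorem, the reciprocals of these primes have an infinite sum. This excludes the first alternative.

Now let $j\equiv-1\pmod{6a}$ be a prime dividing some $N\equiv a-1\pmod{6a}$. Then $N/j\equiv1-a\equiv aj+1\pmod{6a}$, so $bN\in Y-X$ as soon as $N/j\ge aj+1$. Hence $Z$ contains only finitely many multiples of each such $j$. Its upper density is at most $\prod_j(1-1/j)=0$, again by Dirichlet's theorem. This excludes the second alternative.

\medskip\noindent\textbf{The case $d\ge3$.}
Apply Lemma~\ref{lem:sidon} with each $X_i$ equal to $P(\N)$. We get a system $T$, which we normalize, that recognizes $D=P(\N)-P(\N)$ and has $\deg U_T=d$. Since $P(y+j)-P(y)\ge\max(j^d,jy^{d-1})$, the number of positive elements of $D$ below $N$ is at most
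\[
\sum_{j\le N^{1/d}}\bigl(1+(N/j)^{1/(d-1)}\bigr)=O(N^{2/d}).
\]
So $\rep_T(D)$ has $O(n^2)$ words of length at most $n$. By \eqref{eq:fg}, there are finitely many pairs $(f_i,g_i)$ with $\deg f_i=d$ such that, for large $n$,
\begin{equation}\label{eq:cover}
D\cap[U_T(n-1),U_T(n))\subseteq\bigcup_i\{f_i(n)+g_i(k)\mid 0\le k\le n\}.
\end{equation}

Suppose that $\deg g_i\ge2$. The non-constant polynomial $g_i(X+1)-g_i(X)$ has a root modulo infinitely many primes. Modulo such a prime $p_i$, the map $g_i$ is not injective, so it omits a residue $r_i$. Weil's bound \cite[Thm.~5.38]{LN} states that an exponential sum of a polynomial of degree $e$ modulo a prime $p>e\ge1$ has modulus at most $(e-1)\sqrt p$. It shows that the congruence
\[
P(m)-P(y)-f_i(n)\equiv r_i\pmod{p_i}
\]
has $p_i^2+O(p_i^{3/2})$ solutions $(m,y,n)$. Choose the $p_i$ large and distinct. The Chinese remainder theorem gives $M$, $y_0$, $n_0$ and $j\ge1$ with the following property. If $y\equiv y_0$ and $n\equiv n_0$ modulo $M$, then $c(y)=P(y+j)-P(y)$ differs from $f_i(n)+g_i(k)$ for every $k$ and every $i$ with $\deg g_i\ge2$.

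Let $n\equiv n_0\pmod M$ be large. The interval in \eqref{eq:cover} has length $\asymp n^{d-1}$ and consists of numbers $\asymp n^d$. As $\deg c=d-1$, consecutive values of $c$ in this range are at distance $\asymp n^{\kappa}$, where $\kappa=d(d-2)/(d-1)$. We have $1<\kappa<d-1$. So the number of values $c(y)$ with $y\equiv y_0\pmod M$ in the interval tends to infinity. They lie in $D$ and must be covered by the sets in \eqref{eq:cover} with $\deg g_i\le1$. Each of these sets has diameter $O(n)$ and covers at most one of them, a contradiction.
\end{proof}

\section{Systems of exponential growth}\label{sec:exp}

Throughout this section, $S$ is normalized, satisfies (c), and has $\beta>1$. We show that it has property (P). The sequences $u_q$ and $V_w$ are considered on $k\ge1$ only.

\subsection{Uniform growth}

The first lemma generalizes the argument of Proposition~\ref{prop:example}.

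\begin{lemma}\label{lem:close}
There are no rays $(a_m)$ and $(a'_m)$ such that $a_{m+1}/a_m\to\beta$, $a'_m/a_m\to1$, and $\delta_m=a'_m-a_m$ is strictly increasing along some arithmetic progression of indices.
\end{lemma}

\begin{proof}
Suppose that there are. For suitable large $p$ and $m_0$, put $b_m=a_{m_0+2pm-p}$, and rename $a_{m_0+2pm}$ and $a'_{m_0+2pm}$ as $a_m$ and $a'_m$. We may arrange that the three rays are constant modulo $13$, that $\delta_m$ is strictly increasing, and that
\[
10b_m\le a_m<a'_m\le2a_m,\qquad 10a_m\le b_{m+1}.
\]
By Lemma~\ref{lem:sidon}, the set $D=\{a_m-b_n,\ a'_m-b_n\mid n\le m\}$ is recognizable in some ANS. It has $O(\log^2N)$ elements below $N$. The elements with a given $m$ lie in $[0.9a_m,2a_m]$, and these intervals are disjoint.

If $n<m$ and $\delta_m\le b_n$, then $a'_m-b_{n+1}$ and $a_m-b_n$ are consecutive in $D$. Their gap $b_{n+1}-b_n-\delta_m$ lies in $[b_{n+1}/2,b_{n+1}]$, so it determines $n$ and then $m$. For each fixed $j\ge1$, the choice $n=m-j$ is allowed for all large $m$, because $\delta_m=o(a_m)$. The number of distinct gaps below $2a_M$ is therefore not $O(M)$. Since $\log a_M\asymp M$, this contradicts Lemma~\ref{lem:gaps}(i).
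\end{proof}

Call a state \emph{large} if $u_q$ is unbounded, and \emph{small} otherwise. A word is large or small according to the state it reaches. For small $q$ the sequence $u_q$ is constant, and only small states can be reached from $q$. We identify $w$ with $\#w$ and list the large words in radix order.

\begin{lemma}\label{lem:uniform}
\begin{enumerate}[label=(\roman*)]
\item For each large state $q$, there is $\lambda_q>0$ with $u_q(k)\sim\lambda_q\beta^k$.
\item For consecutive large words $w<w'$, the sequence $V_{w'}-V_w-u_w$ is a non-negative constant, bounded independently of $w$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By (N2), each ratio $u_q/U$ has a finite limit $\mu_q$. If $w\notin\#^*$, then $V_w\ge U$, so \eqref{eq:rec} gives $V_w\sim cU$ with $c>0$. If such a word $w$ reached a large state with $\mu_q=0$, the rays $V_w$ and $V_w+u_w-1$ would contradict Lemma~\ref{lem:close}. So $\mu_q>0$ for every large $q$.

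Since $\sum_a\mu_{q\cdot a}=\beta\mu_q$, there are $O(\beta^j)$ large words of length $j$. Sorting the accepted words by their longest large prefix, we get $U(k)=O(\sum_{j\le k}\beta^j)=O(\beta^k)$. With (N2), this proves (i).

(ii) Pad the two words to the same length, and write $w=vaz$ and $w'=vbz'$ with $a<b$ and $|z|=|z'|=m$. The word $z$ always takes the greatest letter leading to a large state, and $z'$ always takes the least. Both are prefixes of eventually periodic words determined by $q_0\cdot v$, $a$ and $b$. The sequence in question is the sum of the constants $u_s$ over the small words $s$ that branch off between the two paths. For fixed $v,a,b$, it is thus a constant $\kappa_m$ whose increments in $m$ are non-negative and eventually periodic. It depends on $v$ only through $q_0\cdot v$.

If $\kappa_m$ is unbounded, it is $O(m)$ and strictly increasing along a progression. The last element of $I_{vaz}(1)$ and the first element of $I_{vbz'}(1)$ are then two rays in $m$. They are both asymptotic to $V_{vb}(m+1)$ and differ by $\kappa_m+1$, contrary to Lemma~\ref{lem:close}.
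\end{proof}

For a large word $w$, we call $I_w(k)$ a \emph{$k$-tile} of \emph{type} $q_0\cdot w$. By the lemma, the $k$-tiles have length $\asymp\beta^k$, and consecutive ones are separated by boundedly many integers. The next lemma provides a word from which the tiles can be read. For an interval $I$, let $I^+$ be $I$ extended by $13$ positions to the left.

\begin{lemma}\label{lem:marker}
There are an integer $k_0$ and a tame binary $S$-automatic word $\infw{x}$, with $1$'s only at multiples of $13$, that have the following property. If $I$ is a $k$-tile with $k\ge k_0$, and $\infw{x}$ has the same factor on $I^+$ and on $I^++h$, then $I+h$ is a $k$-tile.
\end{lemma}

\begin{proof}
Call a transition between large states \emph{leftmost} if it carries the least letter leading from its origin to a large state. By (N3), every large state also has a transition to a large state that is not leftmost. The \emph{label} of a tile $I_w(k)$ is the last transition of the path $\#w$. It determines the type of the tile, the type of the $(k+1)$-tile containing it, and its position in that tile.

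The \emph{record} of a $k_0$-tile $I_w(k_0)$ consists of three items:
\begin{itemize}
\item its label;
\item the residue of its first element modulo $13$;
\item the transition just before the last non-leftmost transition of the path $\#w$, if there is one.
\end{itemize}
Number the possible records $1,\dots,N$, where $N$ does not depend on $k_0$. Choose $k_0$ so that every $k_0$-tile contains more than $N$ multiples of $13$. In a $k_0$-tile with record $i$, write $1$ at the first $i$ multiples of $13$, and write $0$ everywhere else. This defines $\infw{x}$. It is $S$-automatic, since an automaton can keep track of the record, the last $k_0$ transitions and the value modulo $13$.

Along the multiples of $13$, the maximal runs of $1$'s correspond bijectively to the $k_0$-tiles, and each run is delimited inside $I^+$ when $I^+\subseteq\N$. So for $k=k_0$, the interval $I+h$ is a $k_0$-tile with the same record as $I$.

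We now show by induction on $k$ that $I+h$ is a $k$-tile with the same label as $I=I_w(k)$. Let $k>k_0$. Applying the hypothesis to a $(k-1)$-tile in $I$, we see that $I+h$ is a $k$-tile $I_{w'}(k)$ of the same type as $I$. Let $z$ be a path of length $k-k_0$ from this type, made of one non-leftmost transition to a large state followed by leftmost ones. The tiles $I_{wz}(k_0)$ and $I_{w'z}(k_0)=I_{wz}(k_0)+h$ have the same record. The third items of these records are the labels of $I$ and $I+h$.

Finally, suppose that all powers of a word of length $h\ge1$ occur in $\infw{x}$. A long power covers $I^+$ and $I^++h$ for some $k$-tile $I$ longer than $h$, with $k\ge k_0$. Then $I$ and $I+h$ are distinct overlapping $k$-tiles, which is impossible. So $\infw{x}$ is tame.
\end{proof}

\subsection{Finitely many carries}

Let $\mathcal{E}$ be the $\Q$-vector space spanned by the $u_q$ and the polynomials of degree at most $|Q|$. It has finite dimension $r$, it contains every $V_w$, and $\E$ acts invertibly on it. Property (N1) has three consequences:
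\begin{itemize}
\item the periodic elements of $\mathcal{E}$ are constant;
\item an element of $\mathcal{E}$ is determined by its values at any $r$ consecutive terms of an arithmetic progression;
\item for every $p\ge1$, the image of $\E^p-1$ on $\mathcal{E}$ contains the span of the $u_q$.
\end{itemize}

For $f\in\mathcal{E}$, put $\xi(f)=\lim_k f(k)/\beta^k$. For a large word $w$, put $\xi_w=\xi(V_w)$ and define the \emph{real tile} $J_w=[\xi_w,\xi_w+\lambda_{q_0\cdot w})$. By Lemma~\ref{lem:uniform}, the real tiles partition $[0,\infty)$, and $\beta J_w$ is the union of the $J_{wa}$ with $wa$ large. We write $V[x]=V_w$ when $x\in J_w$.

\begin{definition}
Let $t\in\mathcal{E}$ and $\tau=\xi(t)$. The \emph{carries} of $t$ are the sequences
\[
V[\beta^j(x+\tau)]-V[\beta^jx]-\E^jt\qquad(j\ge0,\ x>0,\ x+\tau>0).
\]
Let $\mathcal{G}$ be the set of those $t$ that have finitely many carries with $j\ge0$ and $x\in K$, for every compact interval $K$ such that $K$ and $K+\tau$ lie in $(0,\infty)$.
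\end{definition}

\begin{proposition}\label{prop:finite}
Let $t\in\mathcal{E}$ with $\tau=\xi(t)>0$. If $(t(pn))_n$ is a ray for some $p\ge1$, then $t\in\mathcal{G}$.
\end{proposition}

\begin{proof}
Fix $K$. Choose $j_0$ so that the intervals $\beta^{-j_0}J_v$ are shorter than both $\tau$ and $\min K$. Finitely many of them meet $K+\tau$. It is enough to fix one, say $\beta^{-j_0}J_v=[\eta,\eta')$, and to treat the $x\in K$ with $x+\tau\in[\eta,\eta')$. We have $\tau<\eta<\eta'<\eta+\tau$.

The endpoints of $W_n=I_v(n-j_0)$ are asymptotic to $\eta\beta^n$ and $\eta'\beta^n$. Replace $p$ by a large multiple, and let $\mathcal{N}$ be the set of sufficiently large multiples of $p$. We may assume that $t$ is constant modulo $13$ on $\mathcal{N}$ and that, for $m,n\in\mathcal{N}$, the translate of $W_n$ by $-t(m)$ satisfies the following.
\begin{itemize}
\item If $m>n$, it consists of negative numbers.
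\item If $m\le n$, it lies in $[\frac12(\eta-\tau)\beta^n,\,2\eta'\beta^n]$, and these intervals are disjoint for distinct $n$.
\item If $m<n$, it lies to the right of $W_n-t(n)$, because $\eta-\tau\beta^{-p}>\eta'-\tau$.
\end{itemize}
Thus $W_n-t(n)$ is contained in $\N$ and meets none of the other translates.

Let $X_1$ be the set of positions of $1$ in the word $\infw{x}$ of Lemma~\ref{lem:marker}. Let $X_2=X_1\cap\bigcup_{n\in\mathcal{N}}W_n$ and $X_3=t(\mathcal{N})$. By Lemma~\ref{lem:sidon}, the word $\infw{y}$ whose two components are the characteristic words of $X_1$ and $X_2-X_3$ is morphic. It is tame because $\infw{x}$ is. By the preceding paragraph,
\begin{equation}\label{eq:super}
\infw{y}[i]=\bigl(\infw{x}[i],\ \infw{x}[i+t(n)]\bigr)\qquad\text{for } n\in\mathcal{N}\text{ and } i\in W_n-t(n).
\end{equation}

\begin{claim}
There are constants $j_1$ and $C$, and sets $\Gamma_k$ of at most $C$ numbers, such that each carry $c$ under consideration with $j\ge j_1$ satisfies $c(k)\in\Gamma_k$ for all large enough $k$ with $j+k\in\mathcal{N}$.
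\end{claim}

\begin{claimproof}
The implied constants below do not depend on $x$, $j$ or $k$. Choose $R=O(\beta^k)$ so that any $R$ consecutive non-negative integers contain $I^+$ for some $k$-tile $I$. Lemma~\ref{lem:windows} provides $O(1)$ words of length at least $R$, one of which occurs in every factor of $\infw{y}$ of length $R'=O(\beta^k)$.

Write $c=V_{w'}-V_w-\E^jt$, with $\beta^jx\in J_w$ and $\beta^j(x+\tau)\in J_{w'}$, and put $n=j+k$. For a suitable $j_1\ge j_0$ and all $j\ge j_1$, we have $I_{w'}(k)\subseteq W_n$ and $|W_n|\ge R'$. So $W_n-t(n)$ contains an interval of length $R'$ that meets $I_{w'}(k)-t(n)$. One of our words, say $z$, occurs in that interval at some position $i$.

By \eqref{eq:super}, the two components of $z$ occur in $\infw{x}$ at the positions $i$ and $i+t(n)$. Let $I_s(k)$ and $I_{s'}(k)$ be the first $k$-tiles $I$ with $I^+$ inside these two occurrences. By Lemma~\ref{lem:marker}, their positions within the occurrences depend only on $z$. Hence $V_{s'}(k)-V_s(k)-t(n)$ depends only on $z$ and $k$.

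Since $|\xi(c)|\le\max_q\lambda_q$, we have $|c(k)|\le(1+\max_q\lambda_q)\beta^k$ for large $k$. So $I_s(k)$ is within $O(\beta^k)$ of $I_w(k)$, and $I_{s'}(k)$ is within $O(\beta^k)$ of $I_{w'}(k)$. In both cases, boundedly many tiles lie in between. By Lemma~\ref{lem:uniform}(ii), the sequences $V_s-V_w$ and $V_{s'}-V_{w'}$ belong to a fixed finite subset of $\mathcal{E}$. This leaves $O(1)$ possibilities for $c(k)$.
\end{claimproof}

Take any finite family of carries with $j\ge j_1$ and with $j$ in a fixed class modulo $p$. For one large $k$, the claim applies to all of them at $k,k+p,\dots,k+(r-1)p$. These values determine a carry, so the family has at most $C^r$ members. The carries with $j<j_1$ are finite in number because $K$ is compact.
\end{proof}

Let $\Pi$ be the minimal polynomial of the algebraic integer $\beta$.

\begin{proposition}\label{prop:constant}
Each $\Pi(\E)V_w$ is constant, and these constants are bounded over $w\in A_\#^*$. Moreover, all $\xi_w$ lie in $\Q(\beta)$, and the other conjugates of $\beta$ have modulus less than $\beta$.
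\end{proposition}

\begin{proof}
The set $\mathcal{G}$ is stable under $t\mapsto-t$ (replace $K$ by $K+\tau$) and under $\E$ (replace $x$ by $x/\beta$ and $j$ by $j+1$). It is stable under sums, since the carries add; translating first by the larger of the two numbers $\tau$ keeps the intermediate point positive. If $t\in\mathcal{G}$ and $\xi(t)=0$, then the $\E^jt$ are finite in number, so $t$ is constant. As $\xi(\Pi(\E)t)=\Pi(\beta)\xi(t)=0$, we conclude that
\begin{equation}\label{eq:const}
\Pi(\E)t\text{ is constant for every }t\in\mathcal{G}.
\end{equation}

By Proposition~\ref{prop:finite}, this applies to $V_w$ for every large $w\notin\#^*$; for $w\in\#^*$ we have $V_w=0$. By \eqref{eq:rec}, for large $w$ the constant $\Pi(\E)V_w$ is the sum of constants $\Pi(\E)d_{q,a}$ attached to the transitions of its path. To bound it, we show that these add up to zero along every cycle of large states.

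This is clear for the loop at $q_0$. Let $v\notin\#^*$ be large, and let $y$ label a cycle of length $p$ at $q_0\cdot v$. Write $V_{vy}=\E^pV_v+d$, where $d$ lies in the span of the $u_q$ and depends only on the cycle. Choose $f\in\mathcal{E}$ with $(\E^p-1)f=d$, and put $t=V_v+f$. Then $\xi(t)>0$, and induction gives
\[
V_{vy^n}=\E^{pn}t-f .
\]
The sequence $t'=\E t-f(1)$ takes at $pn$ the value $V_{vy^n}(1)$, which is a ray in $n$. So $t'\in\mathcal{G}$, and $\Pi(\E)t$ is constant by \eqref{eq:const}. Therefore $\Pi(\E)(V_{vy}-V_v)=(\E^p-1)\Pi(\E)t=0$, as required.

If $w$ is small, let $w'$ be the next large word after $\#w$ among the words of that length. By Lemma~\ref{lem:uniform}(ii), the difference $V_{w'}-V_w$ is a bounded constant. This proves the first assertion.

It follows that each $V_w$ has the form $\Tr(\alpha_w\beta^k)+c_w$. For the sequence $U$, which is one of them, the coefficient $\alpha_w$ is non-zero, so all conjugates of $\beta$ are roots of $U$. By (N2), the other conjugates have modulus less than $\beta$. Hence $\xi_w=\alpha_w\in\Q(\beta)$.
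\end{proof}

\subsection{The Pisot property}

We shall use Pisot's theorem \cite[Chap.~I]{Salem}: if $\beta>1$ and $\eta\ne0$ are real numbers with $\sum_{i\ge0}\sin^2(\pi\eta\beta^i)<\infty$, then $\beta$ is a Pisot number.

\begin{proposition}\label{prop:pisot}
The number $\beta$ is a Pisot number.
\end{proposition}

\begin{proof}
Suppose not. Then there is an embedding $\sigma\colon\Q(\beta)\to\mathbb{C}$ such that $\gamma=\sigma(\beta)$ satisfies $1\le|\gamma|<\beta$. Put $F(x)=\sigma(\xi_w)$ for $x\in J_w$. There are finitely many types of tiles, so
\begin{equation}\label{eq:F}
F(\beta x)=\gamma F(x)+O(1),\qquad |F(x)-F(y)|=O(1+|x-y|).
\end{equation}
Let $\tau=\xi(U)$, so that the first real tile is $[0,\tau)$. By Proposition~\ref{prop:finite}, we have $U\in\mathcal{G}$. Applying $\sigma\circ\xi$ to its carries gives
\begin{equation}\label{eq:incr}
F(\beta^j(x+\tau))-F(\beta^jx)=\gamma^j\sigma(\tau)+O(1),
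\end{equation}
uniformly for $j\ge0$ and $x$ in a compact subset of $(0,\infty)$.

In fact, \eqref{eq:incr} is uniform over all $x\ge\tau$. The interval $[x,x+\tau]$ is covered by a run of real tiles, and there are finitely many possible sequences of types for this run. Two runs with the same types differ by a translation $s\in\Q(\beta)$, which respects all their subdivisions. This translation adds $\gamma^j\sigma(s)$ to both terms on the left of \eqref{eq:incr}. So it suffices to consider one run, not containing the first tile, for each sequence of types.

\medskip\noindent\textbf{The case $|\gamma|>1$.}
By \eqref{eq:F}, the limit $F_\infty(x)=\lim_j\gamma^{-j}F(\beta^jx)$ exists, is bounded on $[1,\beta]$, and satisfies $F_\infty(\beta x)=\gamma F_\infty(x)$. Since $|\gamma|<\beta$, we have $F_\infty(x)=o(x)$ as $x\to\infty$. But \eqref{eq:incr} gives $F_\infty(x+\tau)=F_\infty(x)+\sigma(\tau)$ with $\sigma(\tau)\ne0$, a contradiction.

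\medskip\noindent\textbf{The case $|\gamma|=1$.}
Only transitions between large states are considered here. Put $\delta_{q,a}=\xi(d_{q,a})$, so that $\xi_{wa}=\beta\xi_w+\delta_{q,a}$ when $q=q_0\cdot w$. The weights $\lambda_{q\cdot a}/(\beta\lambda_q)$ define a stochastic matrix on the large states. Its eigenvalues of modulus $1$ are roots of unity. The number $\gamma$ is conjugate to $\beta$, so it is not one of them. Hence there is a complex function $h$ on the large states such that the numbers
\[
m(q,a)=\sigma(\delta_{q,a})+h(q\cdot a)-\gamma h(q)
\]
satisfy $\sum_a\lambda_{q\cdot a}\,m(q,a)=0$ for every large $q$.

Fix a real tile $J$ other than the first. Define $g_n$ to be $0$ outside $J$, and
\[
g_n(x)=\gamma^{-n}\bigl(\sigma(\xi_w)+h(q_0\cdot w)\bigr)\qquad\text{if } x\in J\text{ and }\beta^nx\in J_w .
\]
On $\beta^{-n-1}J_{wa}\subseteq J$, the increment $g_{n+1}-g_n$ equals $\gamma^{-n-1}m(q_0\cdot w,a)$. It is therefore bounded, and it has mean zero on each interval $\beta^{-n}J_w\subseteq J$. So the increments are orthogonal in $L^2(\mathbb{R})$, and both $\|g_n\|_\infty$ and $\|g_n\|_2^2$ are $O(n)$. The next two claims contradict each other.

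\begin{claim}
There is $c>0$ such that $\|g_n\|_2^2\ge cn$ for all large $n$.
\end{claim}

\begin{claimproof}
Suppose that $m$ vanishes on all transitions reachable from some large state $q$. These equations form a linear system in $h$ with coefficients in $\Q(\gamma)$, so they have a solution in $\Q(\gamma)$. Applying $\sigma^{-1}$, we get a real function $h'$ with $\delta_{q',a}+h'(q'\cdot a)=\beta h'(q')$ on all these transitions. If $w$ leads to $q$, it follows that
\[
\xi_{wz}=\beta^{|z|}\bigl(\xi_w+h'(q)\bigr)+O(1)
\]
for all large $wz$. This is impossible, since the tiles $J_{wz}$ with $|z|=n$ cover $\beta^nJ_w$, whose length tends to infinity.

So from every large state, a path of length at most $|Q|$ ends with a transition for which $m\ne0$. On a fixed proportion of $J$, one of any $|Q|$ successive increments is thus bounded away from $0$. The claim follows by orthogonality.
\end{claimproof}

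\begin{claim}
We have $\|g_n\|_2^2=o(n)$.
\end{claim}

\begin{claimproof}
Let $n$ be large and $j_0=\lceil2\log_\beta n\rceil$. Consider the shifts $s=\tau\beta^{-j}$ with $j_0\le j\le n$, and the shifts $s\in[0,\tau\beta^{-n}]$. If $x$ and $x+s$ both lie in $J$, then $g_n(x+s)-g_n(x)=O(1)$. For the first kind of shift, this is the uniform version of \eqref{eq:incr}, applied at $\beta^jx$ with exponent $n-j$. For the second kind, it follows from \eqref{eq:F}. The points $x$ for which exactly one of $x$, $x+s$ lies in $J$ contribute $O(sn^2)=O(1)$ to $\|g_n(\cdot+s)-g_n\|_2^2$. By Plancherel's theorem, there is a constant $C$ such that, for all these $s$,
\begin{equation}\label{eq:planch}
\int_{\mathbb{R}}|\widehat{g_n}(\omega)|^2\sin^2(\pi\omega s)\,d\omega\le C .
\end{equation}

Let $B>0$. Since $\beta$ is not a Pisot number, Pisot's theorem and the compactness of $[1,\beta]$ give an integer $N$ such that $\sum_{i=0}^N\sin^2(\pi\eta\beta^i)>B$ for all $\eta\in[1,\beta]$. We split $\int|\widehat{g_n}|^2$ into three ranges.

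If $|\omega|\tau\ge\beta^n$, the mean of $\sin^2(\pi\omega s)$ over $s\in[0,\tau\beta^{-n}]$ is at least $1/4$. By \eqref{eq:planch}, this range contributes at most $4C$.

If $\beta^{j_0+N}\le|\omega|\tau<\beta^n$, write $|\omega|\tau=\eta\beta^k$ with $\eta\in[1,\beta)$ and $j_0+N\le k<n$. The terms $j=k-N,\dots,k$ show that $\sum_{j=j_0}^n\sin^2(\pi\omega\tau\beta^{-j})>B$. Summing \eqref{eq:planch} over $j$, we see that this range contributes at most $Cn/B$.

It remains to treat $|\omega|\le\Omega=\beta^{j_0+N}/\tau$. The increment $g_{i+1}-g_i$ is bounded and has mean zero on intervals of length $O(\beta^{-i})$ that partition $J$. Its Fourier transform is therefore $O(|\omega|\beta^{-i})$. Hence $\widehat{g_n}-\widehat{g_{2j_0}}=O(\Omega\beta^{-2j_0})$ on this range, which contributes at most
\[
2\|g_{2j_0}\|_2^2+O(\Omega^3\beta^{-4j_0})=O_N(\log n).
\]
Altogether, $\limsup_n\|g_n\|_2^2/n\le C/B$, and $B$ is arbitrary.
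\end{claimproof}

This contradiction completes the proof.
\end{proof}

\section{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For any ANS, (a)$\Rightarrow$(b) is the theorem of \cite{RSW}, and (b)$\Rightarrow$(c) holds because automatic words are morphic. If (d) holds, we group by $p$ and apply Proposition~\ref{prop:carry} to three copies of the grouped system with coefficients $1,1,-1$. This gives (a).

Assume that $S$ is not slender and satisfies (c), and normalize it by grouping by $p$. If $\beta=1$, then $U$ is a polynomial of degree at least $2$, which Proposition~\ref{prop:poly} excludes. So $\beta>1$, and Propositions~\ref{prop:constant} and~\ref{prop:pisot} show that the grouped system has property (P). Proposition~\ref{prop:P} then gives (d), with $\theta=\beta$, for the words whose length is divisible by $p$. The other words are covered because $\nu(\#w)=\nu(w)$.

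Now let $S$ be slender and normalized, so that $U$ has degree $1$. Every regular subset of $L$ is a finite union of sets $v_0y^*v_1$. By \eqref{eq:fg}, each infinite one represents an arithmetic progression, up to finitely many terms. So $S$-automatic words are eventually periodic. Their boundary sequences are eventually periodic too \cite[Lem.~2.2]{RSW}, hence $S$-automatic. Thus (b) and (c) hold. In an addable system, pumping in the graph of $n\mapsto2n$ gives $|\rep_S(2n)|\le|\rep_S(n)|+O(1)$, which forces exponential growth. So (a) fails, and hence so does (d).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
By the proof above, an ANS is addable if and only if its normalization has property (P). This is decidable by Proposition~\ref{prop:P}.

Let $S$ satisfy (d) with $(p,\theta)$, and let $S'$ be a Pisot numeration system with dominant root $\theta$. The system $S'$ is an addable ANS \cite{FS,BH}, so it satisfies (d) with some $(p',\theta')$. Comparing growth rates gives $\theta'=\theta^{p'}$. Group $S$ by $pp'$ and $S'$ by $p'$. By Proposition~\ref{prop:carry} with coefficients $1,-1$, the conversion between the two grouped systems is regular. They therefore have the same recognizable sets, and so do $S$ and $S'$.
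\end{proof}

\section{Conclusions}

The addability hypothesis of \cite{RSW} can be weakened only to include slender systems. This remains true if one considers binary words alone and asks only for a morphic boundary sequence. In the same way, the words that are automatic in some addable system are exactly those that are automatic in some Pisot system.

Theorem~\ref{thm:main} classifies systems and not individual words. A non-addable system may still contain words with automatic boundary sequences, as shown in \cite[Sec.~3.2]{RSW}. Our counterexamples are not designed to be uniformly recurrent, and we do not know whether the boundary sequences of a uniformly recurrent morphic word are always morphic.

\end{document}
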